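\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{branching}{Branching step}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ohstar}{\Oh^\star}
\newcommand{\ulc}{\textsc{Edge Unique Label Cover}\xspace}
\newcommand{\ulccomp}{\textsc{ULC Compression}\xspace}
\newcommand{\csp}{\textsc{Binary CSP}\xspace}
\newcommand{\parts}{\mathcal{P}}
\newcommand{\Hin}{H_{\mathrm{in}}}
\newcommand{\Hout}{H_{\mathrm{out}}}
\newcommand{\gulc}{\gamma_{\mathrm{ULC}}}
\newcommand{\gcsp}{\gamma_{\mathrm{CSP}}}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Goal:} #3\end{minipage}}\par\medskip}

\title{Edge Unique Label Cover faster than $|\Sigma|^{2k}$}
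\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \ulc the edges of a graph carry permutations of an alphabet $\Sigma$, and the task is to label the vertices so that at most $k$ edges are violated. Since the work of Wahlstr\"om in 2014, the best known running time for general alphabets has been $\Ohstar(|\Sigma|^{2k})$.

We give a deterministic algorithm with running time $\Ohstar(2^{\Oh(k)}\cdot|\Sigma|^{0.174k})$. It reduces each step of iterative compression to $2^{\Oh(k)}$ binary constraint satisfaction problems with at most $k$ constraints and domain $\Sigma$. A reduction in the opposite direction shows that the optimal exponents of the two problems differ by a factor of at most $8$. The main ingredient is a branching procedure that is guided by minimum cuts and never guesses a label. We analyze it with a three-part potential, similar in form to the one that Pilipczuk, Pilipczuk and Wrochna used for \textsc{Edge Bipartization}.
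\end{abstract}

\section{Introduction}

The \ulc problem is the minimization form of Unique Games~\cite{khot}. Every vertex of a graph is to receive a label from an alphabet $\Sigma$ of size $s$, and every edge prescribes a one-to-one correspondence between the labels of its endpoints. We ask for a labeling that violates at most $k$ edges. The problem generalizes \textsc{Edge Bipartization}, \textsc{Edge Multiway Cut} and the feedback edge set problem in group-labeled graphs, and it has served as a test case for general techniques for cut problems.

Chitnis et al.~\cite{randcontr} solved it in time $\Ohstar(2^{\Oh(k^2\log s)})$ using randomized contractions.\footnote{The $\Ohstar$ notation hides factors polynomial in the input size, which is at least $s$.} They also proved that it is W[1]-hard when parameterized by $k$ alone, so the exponent of $s$ is expected to grow with $k$. Wahlstr\"om~\cite{magnus} obtained the running time $\Ohstar(s^{2k})$ by branching on a half-integral relaxation. Each guess of a label costs a factor of $s$ and raises the relaxed optimum by at least $\frac12$, which explains the exponent $2k$. Later work made the running time linear in the size of the graph~\cite{iwy,iyy}, but kept this exponent. Cygan et al.~\cite{lean}, who improved several other algorithms based on randomized contractions, note that they were unable to improve the bound $s^{2k}$.

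Faster algorithms are known for special constraints. \textsc{Edge Bipartization}, where $s=2$, was solved in time $\Ohstar(2^k)$ by Guo et al.~\cite{guo} and in time $\Ohstar(1.977^k)$ by Pilipczuk, Pilipczuk and Wrochna~\cite{ppw}. Dabrowski et al.~\cite{lin} gave algorithms for constraints that are linear equations, including an $\Ohstar((2s)^k)$-time algorithm over a field with $s$ elements. For arbitrary permutations we know of no improvement on $s^{2k}$, and the right exponent of $s$ has remained open.

\paragraph*{Our results and techniques.}
We lower the exponent by a factor of more than eleven.

\begin{theorem}\label{thm:main}
\ulc can be solved deterministically in time $\Ohstar(2^{\Oh(k)}\cdot s^{0.174k})$.
\end{theorem}

The constant $0.174$ is inherited from \csp, the problem of satisfying $m$ arbitrary two-variable constraints over a domain of size $D$. Let $\gcsp$ be the infimum of all $\gamma$ such that \csp can be solved in time $\Ohstar(f(m)D^{\gamma m})$ for some function $f$. Define $\gulc$ in the same way, using running times $\Ohstar(f(k)s^{\gamma k})$. The second theorem determines $\gulc$ in terms of $\gcsp$, up to a constant factor.

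\begin{theorem}\label{thm:equiv}
It holds that $\gcsp/8\leq\gulc\leq\gcsp$.
\end{theorem}

The upper bound is the new part. The lower bound comes from a simple gadget in the spirit of the hardness proof of~\cite{randcontr}. We state it as a reduction because the Exponential Time Hypothesis has recently been challenged (see~\cite{aftereth}). None of our results depends on a complexity assumption.

The constant hidden in $2^{\Oh(k)}$ is large, so Theorem~\ref{thm:main} is a statement about large alphabets. One of our subroutines gives the following bound, which beats $s^{2k}$ for every $s\geq3$. It is a direct combination of known techniques~\cite{guo,aboveLP,iwy}.

\begin{proposition}\label{prop:simple}
\ulc can be solved in time $\Ohstar((2s)^k)$.
\end{proposition}

Our analysis uses a potential similar in form to that of~\cite{ppw}. Iterative compression yields a set of terminals, and one can then either enumerate their labels or branch on a relaxation. The algorithm of~\cite{ppw} does both within a single search. Its potential charges for unresolved terminals, for the gap between the budget and the relaxed optimum, and for the part of the cut that is not yet located. A step that is poor for one of these quantities is shown to be good for another.

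Over a large alphabet, guessing a label is the expensive operation, so we use a search that does not involve labels. Removing the violated edges of a solution breaks the graph into connected \emph{parts}. The search branches only on whether two vertices lie in the same part. It enlarges the set of terminals and groups them into \emph{classes} according to their parts. It stops when every component of the remaining graph touches at most two classes. The potential has three components:
\begin{itemize}
\item $t$, the number of initial terminals whose class is unknown;
\item $\nu$, the gap between $2k$ and the sum of the minimum cuts that isolate the classes;
\item $\kappa$, the same gap when each component counts only its two largest isolating cuts.
\end{itemize}
Finding the class of a vertex either takes a constant number of questions or decreases $\nu$ in proportion to their number. Cutting a third class out of a component decreases $\kappa$ in proportion to the size of the cut. Hence $\Oh(k)$ questions suffice.

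Labels are considered only afterwards. One label per class determines the labels of all its terminals, up to $2^{\Oh(k)}$ possibilities in total. A component between two classes then acts as a binary constraint. It must contain a violated edge, so there are at most $k$ constraints.

Components with two ``legs'' were introduced for \textsc{Multicut} by Marx and Razgon~\cite{marx-razgon} and by Bousquet, Daligault and Thomass\'e~\cite{bdt}. The fastest reduction to this case that we know from the literature is due to Chu et al.~\cite{chu}. It handles vertex cuts, takes time $\Ohstar(k^{\Oh(k)})$, and comes after guessing a partition of the terminals and removing shadows. Our reduction is for edge cuts, is single-exponential, and needs neither of these steps.

\paragraph*{Organization of the paper.}
Section~\ref{sec:prelims} collects the tools and proves Proposition~\ref{prop:simple}. Section~\ref{sec:structure} defines the search and its potential, and Section~\ref{sec:steps} analyzes its two branching steps. Theorems~\ref{thm:main} and~\ref{thm:equiv} are proved in Section~\ref{sec:csp}. Section~\ref{sec:conc} lists open questions.

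\section{Preliminaries}\label{sec:prelims}

\subsection{Graph notation}

Graphs are undirected and may have parallel edges, but no loops. We write $G=(V,E)$. A vertex set is \emph{connected} if it induces a connected subgraph. For $H\subseteq E$ and $A\subseteq V$, let $d_H(A)$ be the number of edges of $H$ with exactly one endpoint in $A$. Here and below, the subscript is omitted when $H$ is the whole edge set.

\subsection{Cuts and submodularity}

The function $d_H$ is submodular: $d_H(A)+d_H(B)\geq d_H(A\cap B)+d_H(A\cup B)$. We also use the following known inequality for three sets.

\begin{lemma}\label{lem:three}
Let $A_1,A_2,A_3\subseteq V$, and let $A_i'$ be the set of vertices of $A_i$ that lie in neither of the other two sets. Then
\[
d(A_1)+d(A_2)+d(A_3)\geq d(A_1')+d(A_2')+d(A_3')+d(A_1\cap A_2\cap A_3).
\]
\end{lemma}
\begin{proof}
Let $J(x)=\{i: x\in A_i\}$. An edge $xy$ contributes $|J(x)\triangle J(y)|$ to the left side. If $J(x)=J(y)$, it contributes nothing to the right side. Otherwise it contributes the number of odd-sized sets among $J(x)$ and $J(y)$. If both have odd size, then their symmetric difference is nonempty and has even size.
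\end{proof}

For disjoint $Y,Z\subseteq V$, define
\[
\lambda_H(Y,Z)=\min\{d_H(A): Y\subseteq A\subseteq V\setminus Z\}.
\]
If $Y$ and $Z$ intersect, we put $\lambda_H(Y,Z)=\infty$. This value does not decrease when $Y$ or $Z$ grows. By submodularity, the union $M_H(Y,Z)$ of all minimizers is a minimizer, and it can be computed from a maximum flow. The \emph{frontier} of $(Y,Z)$ consists of the vertices outside $M_H(Y,Z)$ that are joined to this set by an edge of $H$.

A \emph{probe} takes a frontier vertex $u$ that has not been probed before and changes the pair $(Y,Z)$ in one of two ways. A \emph{negative} probe replaces $Z$ with $Z\cup\{u\}$. A \emph{positive} probe, allowed only if $u\notin Z$, adds $u$ to $Y$. The next two lemmas are a form of the standard analysis of important cuts~\cite{marx,cll}.

\begin{lemma}\label{lem:probe}
After any sequence of $r$ probes it holds that $\lambda_H(Y,Z)\geq r/2$.
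\end{lemma}
\begin{proof}
Let $M$ and $M'$ be the set $M_H(Y,Z)$ before and after a probe. A negative probe shrinks the family of feasible sets but keeps $M$ in it, so $M'=M$.

A positive probe increases $\lambda_H$, because no old minimizer contains $u$. Moreover, $M\cap M'$ is feasible for the old pair, so $d_H(M\cap M')\geq d_H(M)$. Submodularity gives $d_H(M\cup M')\leq d_H(M')$. As $M\cup M'$ is feasible for the new pair, we get $M\subseteq M'$.

Thus $M_H(Y,Z)$ only grows, and a negatively probed vertex stays in the frontier. The frontier has at most $\lambda_H(Y,Z)$ vertices. Hence there are at most $\lambda_H(Y,Z)$ probes of each kind.
\end{proof}

\begin{lemma}\label{lem:cover}
Given a graph, distinct vertices $y,z$ and an integer $c$, one can in time $\Ohstar(4^c)$ list at most $4^c$ sets $M$ with $z\notin M$ and $d(M)\leq c$, so that the following holds. Every connected set $A$ with $y\in A$, $z\notin A$ and $d(A)\leq c$ is contained in a listed set.
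\end{lemma}
\begin{proof}
Fix such a set $A$ and start with $(Y,Z)=(\{y\},\{z\})$. While some frontier vertex is outside $Z$, probe it, positively if and only if it belongs to $A$. The set $A$ stays feasible, so $\lambda(Y,Z)\leq c$ and there are at most $2c$ probes. At the end, every edge leaving $M=M(Y,Z)$ ends in $Z$. Since $A$ is connected and avoids $Z$, we have $A\subseteq M$. The algorithm tries all outcomes of at most $2c$ probes and keeps the resulting sets with $d(M)\leq c$.
\end{proof}

\subsection{Iterative compression and the compression variant}

Following~\cite{randcontr}, we allow lists and partial permutations. A \emph{partial permutation} is a subset of $\Sigma\times\Sigma$ in which no two pairs share the first or the second coordinate.

\defproblem{\ulc}{A graph $G$, an alphabet $\Sigma$ of size $s$, a nonempty list $L(v)\subseteq\Sigma$ for each vertex $v$, a partial permutation $\pi_e$ for each edge $e=uv$ (with a fixed order of its endpoints), and an integer $k$.}{Find a labeling $f$, with $f(v)\in L(v)$ for all $v$, that violates at most $k$ edges, or report that none exists. An edge $e=uv$ is \emph{violated} if $(f(u),f(v))\notin\pi_e$.}

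We use iterative compression~\cite{rsv}, adding the edges one at a time. A solution $g$ for the previous graph violates at most $k+1$ edges of the current one. Let $X$ contain one endpoint of each of these edges. If some intermediate graph has no solution, then neither does $G$. It therefore suffices to solve $|E|$ instances of the following problem.

\defproblem{\ulccomp}{An instance of \ulc, a set $X\subseteq V$ with $|X|\leq k+1$, and a labeling $g$ that violates no edge of $G-X$.}{Find a labeling that violates at most $k$ edges, or report that none exists.}

\subsection{LP branching}\label{sec:lp}

We use the relaxation of~\cite{magnus} in its network form~\cite{iwy}. We include the short proofs, since we need them for lists and partial permutations.

The \emph{lifted graph} $\widehat G$ has a vertex $(v,a)$ for each $v\in V$ and $a\in L(v)$, and one further vertex $z$. Every edge $e=uv$ of $G$ gives rise to the following edges. We join $(u,a)$ with $(v,b)$ whenever both vertices exist and $(a,b)\in\pi_e$. We join every remaining vertex of the form $(u,a)$ or $(v,b)$ with $z$. Let $\hat d$ be the cut function of $\widehat G$.

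A \emph{partial labeling} is a subset of $V(\widehat G)\setminus\{z\}$ with at most one label for each vertex of $G$. An edge of $G$ contributes to $\hat d$ of a partial labeling as follows. It contributes $2$ if both endpoints are labeled and it is violated, $1$ if exactly one endpoint is labeled, and $0$ otherwise. In particular, $\hat d$ of a full labeling is twice the number of violated edges. For a partial labeling $P$, let $\rho(P)$ be the minimum of $\hat d(A)$ over all partial labelings $A\supseteq P$.

\begin{lemma}\label{lem:persist}
A partial labeling $A\supseteq P$ with $\hat d(A)=\rho(P)$ can be found in polynomial time. For every such $A$ and every full labeling $B\supseteq P$, there is a full labeling $B'\supseteq A$ with $\hat d(B')\leq\hat d(B)$.
\end{lemma}
\begin{proof}
For $S\subseteq V(\widehat G)\setminus\{z\}$, obtain $S^\circ$ by erasing all labels of the vertices that have two or more labels in $S$. Then $\hat d(S^\circ)\leq\hat d(S)$. Indeed, consider an edge $uv$ such that the labels of $u$ are erased. If $v$ has exactly one label, the edge contributes at least $2+1-2=1$ before and exactly $1$ after. Otherwise it contributes $0$ after.

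To find $A$, compute a set $S\supseteq P$ of minimum $\hat d(S)$ that avoids $z$ and all other labels of the vertices labeled by $P$. This is a minimum cut problem. Return $S^\circ$.

For the second claim, let $Q\supseteq P$ be any partial labeling. Then $\hat d(A\cap Q)\geq\rho(P)=\hat d(A)$, so $\hat d(A\cup Q)\leq\hat d(Q)$ by submodularity. Apply this to $Q=B$ and then to $Q=(A\cup B)^\circ$. We obtain $\hat d(B')\leq\hat d(B)$ for $B'=A\cup(A\cup B)^\circ$. This set is the full labeling that agrees with $A$ where $A$ is defined, and with $B$ elsewhere.
\end{proof}

The next lemma halves the initial gap by rounding, as was done for \textsc{Multiway Cut} in~\cite{aboveLP}.

\begin{lemma}\label{lem:extend}
Suppose we are given a partial labeling $P$, and a labeling $g$ that satisfies every edge with no endpoint labeled by $P$. In time $\Ohstar(2^k)$ one can find a labeling that extends $P$ and violates at most $k$ edges, or conclude that none exists.
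\end{lemma}
\begin{proof}
Completing a partial labeling $A\supseteq P$ with $g$ violates at most $\hat d(A)$ edges. So we are done if $\rho(P)\leq k$. Otherwise the gap $2k-\rho(P)$ is at most $k-1$, and we run the following recursion.

If the gap is negative, reject. Otherwise, add labels to $P$ as long as this does not increase $\rho(P)$. By Lemma~\ref{lem:persist} this is safe and takes polynomial time. Afterwards $\hat d(P)=\rho(P)$, and every partial labeling that properly contains $P$ has a larger value of $\hat d$.

If no edge has exactly one labeled endpoint, complete $P$ with $g$. This violates $\hat d(P)/2\leq k$ edges. Otherwise, take an edge $e$ with exactly one labeled endpoint and branch in two ways.
\begin{itemize}
\item Give the other endpoint the label that satisfies $e$, if there is one. Then $\rho$ increases by at least $1$.
\item Delete $e$ and decrease $k$ by one. The value of $P$ drops by $1$, and the value of any proper extension drops by at most $2$. Hence $\rho$ decreases by at most $1$.
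\end{itemize}
The gap decreases in both branches, so the recursion has depth at most $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:simple}]
To solve \ulccomp, apply Lemma~\ref{lem:extend} to each of the at most $s^{k+1}$ labelings of $X$.
\end{proof}

\section{The structure of the branching algorithm}\label{sec:structure}

No labels appear in this section or the next. A \emph{$k$-partition} of $G$ is a partition of $V$ into connected sets, called \emph{parts}, such that at most $k$ edges join different parts.

A \emph{frame} is a family of disjoint nonempty sets $W_1,\ldots,W_h\subseteq V$, called \emph{classes}. Their union is denoted by $W$, and its elements are the \emph{terminals}. The frame \emph{agrees} with a partition if its classes are exactly the nonempty intersections of $W$ with the parts. Borrowing a term from~\cite{marx-razgon}, we call the frame \emph{bipedal} if every component of $G-W$ has neighbors in at most two classes. Our main technical result is the following.

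\begin{theorem}\label{thm:frames}
Let $G$ be a graph, $X\subseteq V$, $k\geq0$, and $\mu_0=68k+6|X|$. In time $\Ohstar(2^{\mu_0})$ one can list at most $2^{\mu_0}$ bipedal frames, each with $X\subseteq W$ and $|W|\leq\mu_0$, so that every $k$-partition of $G$ agrees with at least one of them.
\end{theorem}

Fix a $k$-partition $\parts$. We describe a polynomial-time procedure that learns about $\parts$ only through \emph{questions} of the form ``are $u$ and $v$ in the same part?''. The actual algorithm branches on every question.

\subsection{States and zones}

A \emph{state} is a sequence of pairs $(W_1,N_1),\ldots,(W_h,N_h)$ for which there are distinct parts $C_1,\ldots,C_h\in\parts$ with
\[
\emptyset\neq W_i\subseteq C_i\qquad\text{and}\qquad W\setminus W_i\subseteq N_i\subseteq V\setminus C_i .
\]
Thus the sets $W_i$ form a frame that agrees with $\parts$, and $N_i$ records vertices known to lie outside $C_i$. The set $N_i$ may contain nonterminals. Whenever a vertex joins a class, we tacitly add it to the sets $N_i$ of all other classes. A state is \emph{extended} by enlarging its sets and adding new pairs.

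For each component of $G-W$, the edges with an endpoint in that component form a \emph{zone}. In addition, every edge between two terminals is a zone by itself. The zones partition $E$.

Write $\lambda_i(H)=\lambda_H(W_i,N_i)$. In this cut problem the side of every terminal is prescribed, and every nonterminal is incident with at most one zone. Hence, whenever $H$ is a union of zones,
\begin{equation}\label{eq:additive}
\lambda_i(H)=\sum_{\text{zones }F\subseteq H}\lambda_i(F).
\end{equation}
For a zone $F$, let $\tau(F)$ be the sum of the two largest numbers among $\lambda_1(F),\ldots,\lambda_h(F)$, where missing numbers count as $0$. By~\eqref{eq:additive}, if $H$ is a union of zones and $i\neq j$, then
\begin{equation}\label{eq:toptwo}
\sum_{\text{zones }F\subseteq H}\tau(F)\geq\lambda_i(H)+\lambda_j(H).
\end{equation}
Finally, define
\[
\Lambda=\sum_{i=1}^h\lambda_i(E)\qquad\text{and}\qquad T=\sum_{\text{zones }F}\tau(F).
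\]
The quantity $\Lambda$ is a version of the isolating cut bound of Dahlhaus et al.~\cite{dahlhaus}, and it plays the role of the relaxed optimum.

\begin{lemma}\label{lem:monotone}
Every state satisfies $0\leq T\leq\Lambda\leq2k$. When a state is extended, $\Lambda$ does not decrease. Moreover, each old zone $H$ is a union of new zones, and their values of $\tau$ sum to at least the old value $\tau(H)$. In particular, $T$ does not decrease.
\end{lemma}
\begin{proof}
We have $T\leq\Lambda$ by~\eqref{eq:additive}. Since $C_i$ is feasible for $(W_i,N_i)$, we have $\Lambda\leq\sum_i d(C_i)\leq2k$. An extension does not decrease $\lambda_i(H)$ for any $i$ and $H$, and new terminals only subdivide zones. Now apply~\eqref{eq:toptwo} in the new state to the two classes that define the old value $\tau(H)$. If there was only one class, use~\eqref{eq:additive} instead.
\end{proof}

\subsection{The potential}

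We keep track of three nonnegative quantities,
\[
t=|X\setminus W|,\qquad \nu=2k-\Lambda,\qquad \kappa=2k-T,
\]
and combine them into the potential
\[
\mu=6t+18\nu+16\kappa .
\]
The empty state has potential $\mu_0$, and extending a state increases none of the three quantities. The procedure uses two steps, which are described in Section~\ref{sec:steps}. Both run in polynomial time and extend the state. We write $\Delta\Lambda$ and $\Delta T$ for the increase of $\Lambda$ and $T$ during a step.

\begin{lemma}[\textbf{insertion}]\label{lem:insert}
Any vertex $v\notin W$ can be made a terminal by a step in which the number of questions and the number of new terminals are both at most $6+18\Delta\Lambda$.
\end{lemma}

\begin{lemma}[\textbf{carving}]\label{lem:carve}
If the frame is not bipedal, one can perform a step with the following property. For some integer $a\geq1$ we have $\Delta T\geq a/2$, and the number of questions and the number of new terminals are both at most $8a+18\Delta\Lambda$.
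\end{lemma}

\subsection{Running time bound}

\begin{proof}[Proof of Theorem~\ref{thm:frames}]
Start with the empty state. While $X\setminus W$ is nonempty, insert one of its vertices. Then carve until the frame is bipedal.

An insertion of a vertex of $X$ decreases $\mu$ by at least $6+18\Delta\Lambda$. A carving step decreases $\mu$ by at least $16\Delta T+18\Delta\Lambda\geq8a+18\Delta\Lambda$. So every step decreases $\mu$, and the decrease pays for its questions and for its new terminals. As $\mu\geq0$, the procedure stops in polynomial time, after at most $\mu_0$ questions and with $|W|\leq\mu_0$.

The algorithm runs the procedure on every string of $\mu_0$ answers. It abandons a run that needs more answers, exceeds the polynomial time bound, or reaches an undefined operation. It keeps an output only if it is a bipedal frame with $X\subseteq W$ and $|W|\leq\mu_0$. For every $k$-partition, the run with truthful answers yields a frame that agrees with it.
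\end{proof}

\section{The two branching steps}\label{sec:steps}

\subsection{Inserting a terminal}

Let $v\notin W$, and let $C$ be the part containing $v$. Comparing $v$ with every class would take too many questions. Instead, we grow a cut around $v$ and compare $v$ mainly with the two classes that could absorb it most cheaply.

We maintain sets $Y\subseteq C$ and $N\subseteq V\setminus C$, starting with $Y=\{v\}$ and $N=\emptyset$. The set $Y$ is always disjoint from $W$. Define
\[
\ell=\lambda(Y,W\cup N)\qquad\text{and}\qquad
\delta_i=\lambda(W_i\cup Y,N_i\cup N)-\lambda(W_i,N_i).
\]
To \emph{merge with class $i$} means to replace $(W_i,N_i)$ with $(W_i\cup Y,N_i\cup N)$ and end the step.

\begin{branching}[Insertion]
Repeat the following round.
\begin{enumerate}
\item Take the two classes with the smallest values $\delta_i$, or all classes if there are fewer than two. For each of them ask whether $C=C_i$. On a positive answer, merge with class $i$.
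\item If the frontier of $(Y,W\cup N)$ is contained in $N$, add the new pair $(Y,W\cup N)$ to the state and end the step.
\item Otherwise, take a frontier vertex $u\notin N$ and ask whether $u\in C$. If not, add $u$ to $N$. If $u\in C\setminus W$, add $u$ to $Y$. If $u\in C\cap W_i$ for some $i$, merge with class $i$.
\end{enumerate}
\end{branching}

\begin{lemma}\label{lem:third}
In every round, each class $i$ that is not chosen in point~1 satisfies $\delta_i\geq\ell/3$.
\end{lemma}
\begin{proof}
We may assume that $\delta_i$ is finite. Renumber the classes so that $i=3$ and classes $1$ and $2$ are the chosen ones. For $j=1,2,3$, let $A_j$ be a minimizer for $(W_j\cup Y,N_j\cup N)$. Each $A_j$ avoids the terminals of all other classes. Hence the set $A_j'$ of Lemma~\ref{lem:three} contains $W_j$ and avoids $N_j$, so $d(A_j')\geq\lambda(W_j,N_j)$. The set $A_1\cap A_2\cap A_3$ contains $Y$ and avoids $W\cup N$, so its boundary has at least $\ell$ edges. Lemma~\ref{lem:three} gives $\delta_1+\delta_2+\delta_3\geq\ell$, and $\delta_3$ is the largest of the three terms.
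\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:insert}]
A merge happens only when $C=C_i$, so it produces a valid state. Suppose the step ends in point~2. Then $C$ is connected, meets $M(Y,W\cup N)$ and avoids its frontier, so $C\subseteq M(Y,W\cup N)$. Hence $C$ contains no old terminal, and the new pair is valid.

Every round except the last performs one probe on $(Y,W\cup N)$, so the step terminates. By Lemma~\ref{lem:probe}, in round $j$ we have $\ell\geq(j-1)/2$. Let $r$ be the number of rounds. We claim that
\begin{equation}\label{eq:rounds}
r\leq2+6\Delta\Lambda .
\end{equation}
This is clear for $r=1$, so let $r\geq2$. If a new pair is created, it contributes $\ell\geq(r-1)/2$ to $\Lambda$. Suppose instead that we merge with class $i$. This class was not chosen in point~1 of round $r-1$, since the step would have ended there. By Lemma~\ref{lem:third}, in that round $\delta_i\geq(r-2)/6$. The value $\delta_i$ does not decrease as $Y$ and $N$ grow, and the merge increases $\lambda_i(E)$ by $\delta_i$. In both cases the other terms of $\Lambda$ do not decrease, which proves~\eqref{eq:rounds}.

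The step asks at most $3r$ questions and creates $|Y|\leq r$ terminals.
\end{proof}

\subsection{Carving out a third class}

Let $K$ be a component of $G-W$ with neighbors in at least three classes, and let $H$ be its zone. A class $i$ has $\lambda_i(H)\geq1$ if it has a neighbor in $K$, because $H$ then contains a path from $W_i$ to another class. Otherwise $\lambda_i(H)=0$. So we can choose distinct classes $p,q,j$ with
\[
\tau(H)=\lambda_p(H)+\lambda_q(H)\qquad\text{and}\qquad\lambda_j(H)\geq1 .
\]

\begin{branching}[Carving]
Start with $(Y,N)=(W_j,N_j)$, and take frontiers with respect to $H$.
\begin{enumerate}
\item While there is a frontier vertex $u\notin N$, ask whether $u\in C_j$. If so, add $u$ to $Y$, and otherwise add it to $N$.
\item Let $M=M_H(Y,N)$, let $a=d_H(M)$, and let $Q\subseteq N$ be the frontier. Replace $(W_j,N_j)$ with $(Y,N)$.
\item While some vertex of $Q$ is not a terminal, insert it using Lemma~\ref{lem:insert}.
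\end{enumerate}
\end{branching}

\begin{proof}[Proof of Lemma~\ref{lem:carve}]
We have $a\geq\lambda_j(H)\geq1$. By Lemma~\ref{lem:probe}, point~1 asks at most $2a$ questions, and each of them creates at most one terminal. Point~3 performs at most $|Q|\leq a$ insertions. In total, there are at most $2a+6a+18\Delta\Lambda$ questions and at most as many new terminals.

It remains to prove that $\Delta T\geq a/2$. For the analysis, take the state after point~2 and add every vertex of $Q$ to the class of its part, creating classes where needed. Make no other changes, apart from the tacit updates of the sets $N_i$. We mark the objects of this auxiliary state with primes. The state at the end of the step extends it. By Lemma~\ref{lem:monotone}, it therefore suffices to show that
\begin{equation}\label{eq:gain}
\sum_{F\subseteq H}\tau'(F)\geq\tau(H)+a/2,
\end{equation}
where $F$ ranges over the zones of the auxiliary state.

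Let $\Hin$ consist of the edges of $H$ with an endpoint in $M$, and let $\Hout=H\setminus\Hin$. A vertex incident with both sets lies in $Q$, so it is a terminal of the auxiliary state. Hence $\Hin$ and $\Hout$ are unions of zones of that state.

First, we show that $\lambda_j'(\Hin)\geq a$. Let $Y\subseteq A\subseteq V\setminus N$. All endpoints of edges of $\Hin$ lie in $M\cup Q$, and $A$ avoids $Q$. Hence
\[
d_{\Hin}(A)=d_{\Hin}(A\cap M)=d_H(A\cap M)\geq\lambda_H(Y,N)=a .
\]

Second, the sets $W_p'$ and $W_q'$ are contained in $N$, so they avoid $M$. Every edge of $\Hin$ incident with one of them is thus one of the $a$ edges of $H$ that leave $M$, and no such edge is incident with both. Therefore
\[
\lambda_p'(\Hin)+\lambda_q'(\Hin)\leq d_{\Hin}(W_p')+d_{\Hin}(W_q')\leq a .
\]
By symmetry we may assume that $\lambda_q'(\Hin)\leq a/2$.

Apply~\eqref{eq:toptwo} to $\Hin$ with classes $j,p$, and to $\Hout$ with classes $p,q$. Together with~\eqref{eq:additive}, this gives
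\begin{align*}
\sum_{F\subseteq H}\tau'(F)
&\geq\lambda_j'(\Hin)+\lambda_p'(\Hin)+\lambda_p'(\Hout)+\lambda_q'(\Hout)\\
&=\lambda_j'(\Hin)+\lambda_p'(H)+\lambda_q'(H)-\lambda_q'(\Hin)\\
&\geq a+\lambda_p(H)+\lambda_q(H)-a/2 .
\end{align*}
This is~\eqref{eq:gain}.
\end{proof}

\section{From frames to binary constraints}\label{sec:csp}

We now return to labels. The target of our reduction is the following problem.

\defproblem{\csp}{Variables with domains of size at most $D$, and $m$ constraints, each listing the allowed pairs of values of two distinct variables.}{Find an assignment that satisfies all constraints, or report that none exists.}

\subsection{The labels of one class}

The terminals of a class lie in one part, so the label of one of them determines the others once the part is known. The part is not known, but there are few possible outcomes.

\begin{lemma}\label{lem:options}
Given $U\subseteq V$, a vertex $y$ of $\widehat G$ other than $z$, and an integer $b$, one can in time $\Ohstar(8^{b+|U|})$ list at most $8^{b+|U|}$ labelings of $U$ so that the following holds. If a partial labeling $A$ is connected in $\widehat G$, contains $y$, labels all of $U$ and satisfies $\hat d(A)\leq b$, then its restriction to $U$ is on the list.
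\end{lemma}
\begin{proof}
Let $\widehat U=\{(u,a):u\in U,\ a\in L(u)\}$. Add to $\widehat G$ an edge from every vertex of $\widehat U$ to $z$. In the new graph, at most $c=b+|U|$ edges leave $A$. Apply Lemma~\ref{lem:cover} to $y$, $z$ and $c$. Because of the new edges, each of the at most $4^c$ resulting sets $M$ contains at most $c$ vertices of $\widehat U$. For each $M$, list all subsets of $M\cap\widehat U$ that are labelings of $U$. Some $M$ contains $A$, so $A\cap\widehat U$ is listed.
\end{proof}

\subsection{The reduction}

\begin{theorem}\label{thm:reduction}
Given an instance of \ulccomp, one can in time $\Ohstar(2^{\Oh(k)})$ construct $2^{\Oh(k)}$ instances of \csp, each with $\Oh(k)$ variables, at most $k$ constraints and domains contained in $\Sigma$. If the input has a solution, then one of them is satisfiable. Any satisfying assignment of any of them can be turned into a solution of the input in time $\Ohstar(2^k)$.
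\end{theorem}
\begin{proof}
\emph{Construction.} Apply Theorem~\ref{thm:frames} to $G$, $X$ and $k$, and consider each listed frame $W_1,\ldots,W_h$. Note that $h\leq|W|=\Oh(k)$.

The frame is bipedal, so every zone is incident with at most two classes. Let $E_i$ be the union of the zones incident with class $i$ only. For $i<j$, let $E_{ij}$ be the union of the zones incident with classes $i$ and $j$. We call these edge sets \emph{groups}. The remaining zones are incident with no terminal, so $g$ satisfies all their edges. Discard the frame if more than $k$ of the groups $E_{ij}$ are nonempty.

Fix a vertex $w_i\in W_i$ for every $i$. We go through all choices of the following integers:
\begin{itemize}
\item $b_1,\ldots,b_h\geq0$ with sum at most $2k$;
\item indices $\iota_1,\ldots,\iota_h$ with $1\leq\iota_i\leq8^{b_i+|W_i|}$;
\item budgets $k_i\geq0$ for all groups $E_i$ and $k_{ij}\geq0$ for the nonempty groups $E_{ij}$, with sum at most $k$.
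\end{itemize}
There are at most $2^{h+2k}\cdot8^{2k+|W|}\cdot2^{h+2k}=2^{\Oh(k)}$ choices.

For $a\in L(w_i)$, let $\varphi_{i,a}$ be the $\iota_i$-th labeling on the list given by Lemma~\ref{lem:options} for $U=W_i$, $y=(w_i,a)$ and $b=b_i$. It is undefined if the list is too short. The \csp instance has a variable $x_i$ for each class.
\begin{itemize}
\item The domain of $x_i$ consists of those $a$ for which $\varphi_{i,a}$ is defined and extends to a labeling that violates at most $k_i$ edges of $E_i$.
\item For each nonempty $E_{ij}$ there is a constraint on $(x_i,x_j)$. It allows $(a,a')$ if $\varphi_{i,a}\cup\varphi_{j,a'}$ extends to a labeling that violates at most $k_{ij}$ edges of $E_{ij}$.
\end{itemize}
Each of these conditions is tested by Lemma~\ref{lem:extend}, applied to the graph formed by the edges of one group. The lemma applies because every edge violated by $g$ has an endpoint in $X\subseteq W$, and all terminals incident with the group are labeled.

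\emph{Soundness.} Let $(a_1,\ldots,a_h)$ be a satisfying assignment. Label $W$ by $\bigcup_i\varphi_{i,a_i}$. Every nonterminal is incident with at most one group, so the extensions found for the groups can be combined. Label all remaining vertices by $g$. The number of violated edges is at most the sum of the budgets, which is at most $k$.

\emph{Completeness.} Let $f$ be a solution. The components of the graph of satisfied edges form a $k$-partition. Take a listed frame that agrees with it, and let $C_i$ be the part containing $W_i$. Every nonempty group $E_{ij}$ contains a path from $W_i$ to $W_j$, and hence a violated edge. So the frame is not discarded.

Let $A_i=\{(v,f(v)):v\in C_i\}$. This set is connected in $\widehat G$, because $C_i$ is connected by satisfied edges. Put $b_i=\hat d(A_i)$. A satisfied edge has both endpoints in one part and contributes nothing to $\sum_i b_i$, while a violated edge contributes at most $2$. Thus $\sum_i b_i\leq2k$. By Lemma~\ref{lem:options}, there is an index $\iota_i$ for which $\varphi_{i,f(w_i)}$ is the restriction of $f$ to $W_i$. Let the budget of each group be the number of its edges violated by $f$. For these choices, the assignment $x_i=f(w_i)$ satisfies the \csp instance.
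\end{proof}

To solve the resulting instances we use the following bound.

\begin{theorem}[Scott and Sorkin~\cite{scott-sorkin}]\label{thm:tw}
Every graph with $m$ edges has treewidth at most $(13/75+o(1))m$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use iterative compression and Theorem~\ref{thm:reduction}. In each \csp instance, the graph whose edges are the constraints has $\Oh(k)$ vertices and at most $k$ edges. Since $13/75<0.174$, its treewidth is at most $0.174k+\Oh(1)$. An optimal tree decomposition can be computed in time $2^{\Oh(k)}$ by dynamic programming over vertex subsets~\cite{fomin-kratsch}. The standard dynamic programming over this decomposition then solves the instance in time $\Ohstar(s^{0.174k})$.
\end{proof}

\subsection{The opposite direction}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Iterative compression and Theorem~\ref{thm:reduction} give $\gulc\leq\gcsp$.

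For the other inequality, take a \csp instance with $m$ constraints and domains contained in $[D]=\{1,\ldots,D\}$. We may assume that every domain is nonempty and every constraint allows some pair. Let $\Sigma=[D]\cup[D]^2$ and $k=4m$. Create a vertex for each variable, whose list is its domain, and a vertex for each constraint, whose list is its set of allowed pairs. All edges will carry the identity permutation.

Let $x$ be the $r$-th variable of a constraint $c$, where $r\in\{1,2\}$. Join $x$ to $c$ by a path with internal vertices $u_1,\ldots,u_D$, in this order, where
\[
L(u_j)=\{a\in[D]:a\geq j\}\cup\{(a_1,a_2)\in[D]^2:a_r<j\}.
\]
Suppose $x$ has label $a$ and $c$ has label $(a_1,a_2)$. These labels differ, so some edge of the path is violated. Exactly one is violated if and only if, for some $j\in\{0,\ldots,D\}$, the vertices $u_1,\ldots,u_j$ have the label of $x$ and the others have the label of $c$. The lists allow this if and only if $a_r\leq j\leq a$. So one violated edge suffices exactly when $a_r\leq a$. Add a second path from $x$ to $c$, defined with the order of $[D]$ reversed. On this path one violated edge suffices exactly when $a_r\geq a$.

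There are $4m$ edge-disjoint paths. Hence a labeling with at most $k$ violated edges exists if and only if the \csp instance is satisfiable, and the labels of the variable vertices then form a satisfying assignment. As $s\leq2D^2$, an algorithm with running time $\Ohstar(f(k)s^{\gamma k})$ solves \csp in time $\Ohstar(f(4m)\,2^{4\gamma m}D^{8\gamma m})$. Therefore $\gcsp\leq8\gulc$.
\end{proof}

\section{Conclusions}\label{sec:conc}

We have shown that \ulc can be solved in time $\Ohstar(2^{\Oh(k)}s^{0.174k})$, and that its optimal exponent is within a constant factor of the optimal exponent of \csp. Any improvement for \csp in terms of the number of constraints carries over through Theorem~\ref{thm:reduction}. Three questions remain.
\begin{itemize}
\item Our results concern only edge deletions. Does Theorem~\ref{thm:main} extend to the vertex-deletion variant, which is also solvable in time $\Ohstar(s^{2k})$~\cite{magnus}? A deleted vertex can border many parts and many labels, so neither the bound $\Lambda\leq2k$ nor the bound $\sum_i b_i\leq2k$ carries over directly.
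\item We did not optimize the factor $2^{\Oh(k)}$, and its base is very large. Is there an algorithm with an exponent of $s$ below $k$ that improves on Proposition~\ref{prop:simple} for alphabets of moderate size?
\item Can the factor $8$ in Theorem~\ref{thm:equiv} be removed? The constraints produced by our reduction come from cuts and are not arbitrary, so $\gulc$ may be strictly smaller than $\gcsp$.
\end{itemize}

\end{document}
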